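\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}

\begin{document}

\title[Multiplicatively null return times]{Multiplicatively null return times in minimal systems and partitions of strongly central sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B20; Secondary: 37B05, 05D10}


\begin{abstract}
We settle in the negative a problem of Glasscock, Koutsogiannis and Richter on return times. More precisely, we construct a strictly ergodic subshift, a point $x$ and a neighbourhood $U$ of $x$ such that the return times of $x$ to $U$ have zero multiplicative upper Banach density in every coset of every nontrivial multiplicative subsemigroup of $\N$. In fact, every set of return times in a minimal system contains another one with this property.

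As an application of the method we prove that every strongly central set is a disjoint union of infinitely many strongly central sets, all of which are null in the same sense.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Furstenberg and Weiss, sets of return times in minimal systems have served as a bridge between topological dynamics and combinatorial number theory, see \cite{Fur81}. A great deal is known about their additive structure, and much less about their multiplicative structure. Interest in the latter comes largely from a question of Beiglb\"ock, Bergelson, Hindman and Strauss \cite{BBHS}, which is still open: does every syndetic set contain arbitrarily long geometric progressions?

Throughout, a {\em topological dynamical system} (t.d.s.) $(X,T)$ consists of a compact metric space $X$ and a continuous map $T:X\to X$. For $x\in X$ and $U\subset X$ we put
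$$N_T(x,U)=\{n\in\N: T^nx\in U\}.$$
Following \cite{GL}, a subset of $\N$ is {\em dynamically syndetic} if it contains $N_T(x,U)$ for some minimal system $(X,T)$, some $x\in X$ and some nonempty open set $U$. It is {\em dynamically central syndetic} if in addition one can take $x\in U$. Sets of the first kind are the $m$-sets, which were introduced in \cite{HY05} to study disjointness.

In \cite{GKR}, Glasscock, Koutsogiannis and Richter proved that in a minimal system there is a residual set of points $x$ for which all the sets $N_T(x,U)$, with $U$ nonempty and open, contain arbitrarily long geometric progressions. For totally minimal systems and for distal systems they obtained more, namely positive multiplicative density in $\N$ and in a coset of a multiplicative subsemigroup respectively. They asked whether multiplicative largeness holds with no exceptional points. We state their problem as follows.

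\medskip
\noindent {\bf Problem} \cite[Section 9]{GKR}: {\em Let $(X,T)$ be a minimal system. Is it true that for every $x\in X$ and every nonempty open $U\subset X$, the set $N_T(x,U)$ has positive multiplicative upper Banach density in a coset of some nontrivial multiplicative subsemigroup of $\N$?}
\medskip

By Szemer\'edi's theorem, a positive answer would put arbitrarily long geometric progressions in every dynamically syndetic set. It was noted in \cite{GKR} that the answer is positive for irrational rotations. Later Glasscock \cite{Gla} showed that $N_T(x,U)$ is even multiplicatively thick in a coset, for all points of a minimal nilsystem and for typical points of an arbitrary minimal system.

\medskip

Let us call a set $A\subset\N$ {\em geometrically null} if for every integer $r\ge2$,
$$\lim_{k\to\infty}\ \frac1k\ \max_{t\in\N}\big|\{0\le i<k: tr^i\in A\}\big|=0.$$
Such a set has zero density in all the cosets mentioned in the problem (Lemma \ref{density}). Our main result is the following.

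\begin{thm}\label{thmA}
There are a minimal, uniquely ergodic subshift $(X,T)$ of zero entropy, a point $x\in X$ and a clopen neighbourhood $U$ of $x$ such that $N_T(x,U)$ is geometrically null. In particular, $N_T(x,U)$ has zero multiplicative upper Banach density in every coset of every nontrivial multiplicative subsemigroup of $\N$.
\end{thm}

So the problem has a negative answer, even if one assumes that $x\in U$. The set we construct does not omit any residue class: it meets each infinite arithmetic progression in a syndetic set. Moreover, the point $x$ can be made jointly minimal with any prescribed minimal point, and this shows that such examples occur inside every set of return times.

\begin{thm}\label{thmB}
Every dynamically syndetic (resp.\ dynamically central syndetic) set contains a geometrically null set which is dynamically syndetic (resp.\ dynamically central syndetic).
\end{thm}

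A set is {\em strongly central} \cite{BHS} if each minimal left ideal of $\beta\N$ contains an idempotent to which the set belongs. This class lies between the dynamically central syndetic sets and the central sets. It is known that a central set can be divided into infinitely many central sets \cite{HLS}, and that $\N$ itself can be divided into infinitely many strongly central sets \cite{BHS}. Recently Glasscock and Le \cite{GL} divided each dynamically central syndetic set into infinitely many sets of the same kind; see also \cite{LY} for countable groups. For a strongly central set one has to deal with all minimal subsets of a non-minimal system at once, and to our knowledge it was not known whether such a set can always be divided into two. Our method gives this as well.

\begin{thm}\label{thmC}
Every strongly central subset of $\N$ is a disjoint union of infinitely many sets, each of which is strongly central and geometrically null.
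\end{thm}

Let us explain the idea. To destroy the long progressions of ratio $r$, one would like to delete the multiples of a high power of $r$. This cannot be done for all $r$, since by the Chinese remainder theorem the deleted set would contain arbitrarily long intervals. We therefore rank the deletions, and we cancel a deletion whenever it is tied, by an inhomogeneous linear relation with small coefficients, to a deletion of higher rank which is actually carried out. Priority rules of this general kind are familiar from marker constructions in symbolic dynamics. The point here is that few deletions are cancelled, both along geometric progressions and inside intervals. The first fact gives a geometrically null set, and the second gives syndetic returns.

\begin{rem}
In a geometrically null set the progressions of a given integer ratio have bounded length, but the bound depends on the ratio. Thus our results do not answer the question of \cite{BBHS}. They show that it cannot be reduced to positive multiplicative density in a coset, even for return times in minimal systems.
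\end{rem}

Section 2 collects the definitions and the standard facts that we use. Section 3 contains the construction and the proofs of Theorems \ref{thmA} and \ref{thmB}. Applications, including Theorem \ref{thmC}, are given in Section 4.

\section{Preliminary}

We write $\N=\{1,2,\ldots\}$ and $\Z_+=\N\cup\{0\}$. An {\em interval of length $g$} is a set of $g$ consecutive elements of $\Z_+$. A set is {\em syndetic} if it meets all intervals of some fixed length.

\subsection{Minimal points}\
\medskip

A t.d.s.\ is {\em minimal} if all its orbits are dense, and a point is {\em minimal} if its orbit closure is a minimal system. We use two classical facts \cite{GH,Fur81}. A point $x$ is minimal if and only if $N_T(x,U)$ is syndetic for each neighbourhood $U$ of $x$. A minimal point of $T$ is also a minimal point of $T^q$ for each $q\in\N$.

A pair $(x,x')$ is {\em proximal} if its orbit closure under $T\times T$ meets the diagonal. If $(x,x')$ is both proximal and minimal, then $x=x'$.

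We denote by $(\Sigma,\sigma)$ the shift on $\Sigma=\{0,1\}^{\Z_+}$, and we put $[1]=\{x\in\Sigma:x(0)=1\}$. The indicator function $1_E$ of a set $E\subset\Z_+$ is regarded as a point of $\Sigma$.

\subsection{Multiplicative density}\
\medskip

Let $G$ be a subsemigroup of $(\N,\cdot)$ and let $a\in\N$. We call $G$ {\em nontrivial} if $G\ne\{1\}$. The {\em multiplicative upper Banach density} of $A\subset\N$ in the coset $aG$ is
$$d^*_{aG}(A)=\inf_F\ \sup_{g\in G}\frac{|\{f\in F: afg\in A\}|}{|F|},$$
where $F$ runs over the nonempty finite subsets of $G$. This agrees with the usual definitions by invariant means or by F{\o}lner sequences, see \cite{BG}.

For $r\ge2$ and $k\in\N$ let
$$\phi_{A,r}(k)=\max_{t\in\N}\big|\{0\le i<k:tr^i\in A\}\big|.$$
This function of $k$ is subadditive. Hence $A$ is geometrically null if and only if $\inf_k\phi_{A,r}(k)/k=0$ for all $r\ge2$. Clearly this property is kept when we pass to a subset or add a single point.

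\begin{lem}\label{density}
If $A$ is geometrically null, then $d^*_{aG}(A)=0$ for every nontrivial subsemigroup $G$ and every $a\in\N$.
\end{lem}

\begin{proof}
Take $r\in G$ with $r\ge2$. The set $F=\{r,r^2,\ldots,r^k\}$ shows that $d^*_{aG}(A)\le\phi_{A,r}(k)/k$ for all $k$.
\end{proof}

\subsection{Minimal left ideals and central sets}\label{beta}\
\medskip

This subsection is needed only in Section 4. The semigroup $(\beta\N,+)$ acts on a t.d.s.\ $(X,T)$ by $px=p\text{-}\lim_n T^nx$, and $(p+q)x=p(qx)$. For $E\subset\N$ one has $E\in p$ if and only if $(p1_E)(0)=1$. Let $L$ be a minimal left ideal of $\beta\N$. The following facts go back to Ellis and Auslander, see \cite[Chapters 1, 2 and 19]{HS}.
\begin{enumerate}
\item[(E1)] For each $x\in X$, the set $Lx$ is a minimal subset of the orbit closure of $x$.
\item[(E2)] For each minimal point $x$ there is an idempotent $v\in L$ with $vx=x$.
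\item[(E3)] If $p\in L$ and $u\in L$ is an idempotent, then $p+u=p$.
\end{enumerate}

We say that $C\subset\N$ is {\em central along $L$} if $C\in u$ for some idempotent $u\in L$. So $C$ is central if it is central along some $L$, and it is strongly central if it is central along every $L$. By (E2), dynamically central syndetic sets are strongly central.

\section{Main results}

\subsection{Schemes}\
\medskip

Let $H\in\N$. Two numbers $s,t\in\N$, not necessarily distinct, are {\em $H$-linked} if
$$as=bt+e\quad\text{for some integers }\ 1\le a,b\le H\ \text{ and }\ 0<|e|\le H.$$
Note that $e=0$ is not allowed. The relation is symmetric, and it grows with $H$. If $0<|s-t|\le H$, then $s$ and $t$ are $H$-linked.

\begin{de}
A {\em scheme} is a sequence $(H_n,V_n)_{n\in\N}$, where $H_n\in\N$ and $V_n\subset\N$, with the following properties. Put $B_1=1$ and $B_{n+1}=2H_nB_n$. Then for each $n$,
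\begin{enumerate}
\item[(S1)] $H_n\ge 2nB_n^3$;
\item[(S2)] all elements of $V_n$ are greater than $H_n$, and no $s,t\in V_n$ are $2H_n$-linked.
\end{enumerate}
\end{de}

By (S1) the sequence $(H_n)$ is increasing. We always build a scheme in the order $H_1,V_1,H_2,V_2,\ldots$. Thus we are free to impose on $H_{n+1}$ any lower bound which depends on the earlier choices.

Given a scheme, we declare that $t\in\N$ is {\em active at level $n$} if and only if
\begin{equation}\label{rule}
\begin{gathered}
t\in V_n,\ \text{ and no number which is $H_n$-linked to $t$}\\
\text{is active at a level greater than $n$.}
\end{gathered}
\end{equation}
This is a well-founded recursion, so it determines the notion uniquely. To see this, suppose that $n_1<n_2<\cdots$, that $t_i\in V_{n_i}$, and that $t_{i+1}$ is $H_{n_i}$-linked to $t_i$. Then $t_{i+1}\le2H_{n_i}t_i$, and so
$$n_iB_{n_i}\le H_{n_i}<t_i\le B_{n_i}t_1.$$
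Hence $n_i<t_1$, and every such chain is finite.

The {\em set of the scheme} is
$$A=\{t\in\N: t\text{ is not active at any level}\}.$$
If we replace $V_m$ by $\emptyset$ for all $m>n$, we get another scheme, called the {\em $n$-th truncation}. Its set is denoted by $A_n$. It depends only on $(H_m,V_m)_{m\le n}$.

\subsection{Basic lemmas}\
\medskip

In this subsection $(H_n,V_n)_{n\in\N}$ is an arbitrary scheme and $A$ is its set.

\begin{lem}\label{apart}
If each of $s$ and $s'$ is active at some level $\ge n$, then $s$ and $s'$ are not $H_n$-linked. In particular, distinct elements of $\N\setminus A$ differ by more than $H_1$.
\end{lem}

\begin{proof}
If the two levels are equal, use (S2). Otherwise apply \eqref{rule} at the smaller level.
\end{proof}

The next lemma is the source of all our estimates.

\begin{lem}\label{key}
Let $t,\rho,K\in\N$, $\delta\in\Z_+$ and $t'=\rho t+\delta$. Assume that each of $s$ and $s'$ is active at some level greater than $n$, and that
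$$as=bt+e,\qquad a's'=b't'+e'$$
with integers $1\le a,b,a',b'\le K$ and $|e|,|e'|\le K$. If $K^2(\rho+\delta+1)\le H_{n+1}$, then
$$\rho\,\frac eb=\delta+\frac{e'}{b'}.$$
\end{lem}

\begin{proof}
Eliminating $t$ we get
$$(a'b)s'=(\rho ab')s+(bb'\delta+be'-\rho b'e).$$
The three numbers in parentheses are at most $K^2(\rho+\delta+1)$ in absolute value. By Lemma \ref{apart}, $s$ and $s'$ are not $H_{n+1}$-linked. So $bb'\delta+be'-\rho b'e=0$, and it remains to divide by $bb'$.
\end{proof}

\begin{lem}\label{two}
Let $t<t'$ be elements of $V_n$, neither of which is active at level $n$.
\begin{enumerate}
\item We have $H_n^2(t'-t+2)>H_{n+1}$.
\item If $t'=\rho t$ with $\rho\in\N$ and $H_n^2(\rho+1)\le H_{n+1}$, then $\rho\le H_n^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{rule} there are $s,s'$ and relations as in Lemma \ref{key}, with $K=H_n$ and $e,e'\ne0$.

(1) If the inequality fails, then Lemma \ref{key} with $\rho=1$ and $\delta=t'-t$ gives $t'-t=e/b-e'/b'\le2H_n$. This contradicts (S2).

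(2) Lemma \ref{key} with $\delta=0$ gives $\rho=be'/(b'e)\le H_n^2$.
\end{proof}

Now we compare $A$ with the sets of the truncations.

\begin{lem}\label{trunc}
Let $n\in\N$ and $B=B_{n+1}$. If $I$ is an interval of length $2nB$, then $I\cap(A\triangle A_n)$ is contained in an interval of length $2B+1$.
\end{lem}

\begin{proof}
Say that $t$ {\em changes at level $m$} if it is active at level $m$ in exactly one of the given scheme and its $n$-th truncation.

\medskip
\noindent{\em Claim:} Let $1\le m\le n+1$, and let $t$ change at some level $\ge m$. Then there is $s$, active in the given scheme at a level greater than $n$, such that $as=bt+e$ with integers $1\le a,b\le B/B_m$ and $|e|\le B/B_m$.

\begin{proof}[Proof of Claim]
We use downward induction on $m$. For $m=n+1$ take $s=t$, $a=b=1$ and $e=0$. Let $m\le n$. By the induction hypothesis we may assume that $t$ changes at level $m$ itself. By \eqref{rule}, some $t_1$ which is $H_m$-linked to $t$ changes at a level $\ge m+1$. Write $a_0t_1=b_0t+e_0$ with coefficients bounded by $H_m$. The induction hypothesis gives $a_1s=b_1t_1+e_1$ with coefficients bounded by $B/B_{m+1}$. Then
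$$a_0a_1s=b_0b_1t+(b_1e_0+a_0e_1),$$
and these coefficients are bounded by $2H_mB/B_{m+1}=B/B_m$.
\end{proof}

Let $t<t'$ be in $I\cap(A\triangle A_n)$. The claim with $m=1$ applies to both of them. By (S1),
$$B^2(t'-t+2)\le B^2(2nB+2)\le H_{n+1}.$$
So Lemma \ref{key} with $K=B$ and $\rho=1$ gives $t'-t\le2B$.
\end{proof}

\subsection{Geometric levels}\
\medskip

Let $r\ge2$. We say that the level $n$ is {\em geometric with ratio $r$} if $V_n$ and $H_{n+1}$ are chosen in the following way. Take $\kappa\in\N$ with $r^\kappa>2H_n$, and let
\begin{equation}\label{geom}
V_n=r^\kappa\N,\qquad k=n(\kappa+H_n^2),\qquad H_{n+1}\ge H_n^2r^k.
\end{equation}
Condition (S2) holds, because $as-bt$ is a multiple of $r^\kappa$ for all $s,t\in V_n$.

\begin{prop}\label{null}
Assume that for each $r\ge2$ a scheme has infinitely many geometric levels with ratio $r$. Then its set $A$ is geometrically null, and $A$ meets every infinite arithmetic progression in a syndetic set.
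\end{prop}

\begin{proof}
Let $n$ be a geometric level with ratio $r$, let $\kappa$ and $k$ be as in \eqref{geom}, and let $t\in\N$. Suppose that $\kappa\le i<i'<k$ and $tr^i,tr^{i'}\in A$. These two numbers lie in $V_n$ and are not active. As $r^{i'-i}+1\le r^k$, Lemma \ref{two}(2) gives $r^{i'-i}\le H_n^2$, and hence $i'-i<H_n^2$. So at most $H_n^2$ indices $i$ with $\kappa\le i<k$ satisfy $tr^i\in A$. Therefore
$$\phi_{A,r}(k)\le\kappa+H_n^2=k/n.$$
Since $n$ can be taken arbitrarily large, $A$ is geometrically null.

Now fix a residue class $c$ modulo $q$. Let $n$ be a geometric level with ratio $r=2q+1$. The integers $t>1$ with $t\equiv c\pmod q$ and $t\equiv1\pmod{r^\kappa}$ form an arithmetic progression of difference $qr^\kappa$, and $t-1\in V_n$ for each of them. We have $qr^\kappa+2\le r^{\kappa+1}\le r^k$. So by Lemma \ref{two}(1), among any two consecutive terms there is a term $t$ such that $t-1$ is active at level $n$. For this term $t\in A$ by Lemma \ref{apart}.
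\end{proof}

Proposition \ref{null} puts no restriction on the remaining levels. We use them below to obtain minimality, and in Section 4 to obtain idempotents.

\subsection{Main results}\
\medskip

\begin{thm}\label{main}
Let $(Y,S)$ be a minimal system, $y\in Y$ and $\ell\in\N$. Then there is a set $A\subset\N$ such that, with $x=1_{A\cup\{0\}}$, the following statements hold.
\begin{enumerate}
\item $(x,y)$ is a minimal point of $(\Sigma\times Y,\sigma\times S)$.
\item $A$ is geometrically null.
\item $A$ meets every infinite arithmetic progression in a syndetic set, and distinct elements of $\N\setminus A$ differ by more than $\ell$.
\item The orbit closure of $x$ is uniquely ergodic and has zero entropy.
\end{enumerate}
\end{thm}

\begin{proof}
We build a scheme with $H_1=\ell+1$, in which each $V_n$ is the set of all positive integers in one residue class modulo some $q_n$. Put
$$Q_n=B_n!\,q_1\cdots q_{n-1}.$$
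The odd levels are geometric, and each ratio $r\ge2$ is used infinitely often. At such a level $q_n=r^\kappa$.

Let $n$ be even, and let $W_n$ be the open ball of radius $1/n$ around $y$. Since $y$ is a minimal point of $S^{Q_n}$, there is a multiple $c$ of $Q_n$ with $c>2H_n+1$ and $S^cy\in W_n$. Choose a multiple $q_n$ of $Q_n$ with $q_n>2H_nc$, and let
$$V_n=\{t\in\N: t\equiv c-1\pmod{q_n}\}.$$
We check (S2). The least element of $V_n$ is $c-1>2H_n$. Suppose that $as=bt+e$ with $s,t\in V_n$, $1\le a,b\le2H_n$ and $|e|\le2H_n$. Then $q_n$ divides $(a-b)(c-1)-e$, which is at most $2H_nc$ in absolute value. So $e=(a-b)(c-1)$, and $|e|<c-1$ forces $e=0$.

Since $S^cy\in W_n$ is a minimal point of $S^{q_n}$, the set
$$R_n=\{t\in\N: t\equiv c\pmod{q_n},\ S^ty\in W_n\}$$
is syndetic. Take $g_n$ such that each interval of length $g_n$ contains two elements of $R_n$, and choose $H_{n+1}\ge H_n^2(g_n+2)$. At every level we also take $H_{n+1}$ large enough for (S1). This completes the definition of the scheme.

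Let $A$ be its set. Then (2) and (3) follow from Proposition \ref{null} and Lemma \ref{apart}.

\medskip

We turn to (1). Fix an even $n$. By Lemma \ref{two}(1), each interval of length $g_n$ contains some $t\in R_n$ such that $t-1$ is active at level $n$. Fix such a $t$. We will show that
\begin{equation}\label{copy}
x(t+j)=x(j)\quad\text{for all }0\le j\le n.
\end{equation}
For $1\le m\le n$ let
$$\PP_m=\Big\{\Big(z,\ z+\frac\beta\alpha t\Big): z,\alpha,\beta\in\N,\ z\le nB_m,\ \alpha\le B_m,\ \beta\le B_m\Big\}.$$
These sets increase with $m$. Since $Q_n$ divides $t$, each number $\beta t/\alpha$ occurring here is a positive integer divisible by $q_1\cdots q_{n-1}$.

\medskip
\noindent{\em Claim:} If $1\le m\le n$ and $(z,z')\in\PP_m$, then $z$ and $z'$ are active at exactly the same levels $\ge m$.

\begin{proof}[Proof of Claim]
We use downward induction on $m$, and we write $z'=z+\beta t/\alpha$.

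Let $m=n$. Since $z\le nB_n\le H_n$, the number $z$ lies in no $V_l$ with $l\ge n$. On the other hand,
$$\alpha z'=\beta(t-1)+(\alpha z+\beta),\qquad 0<\alpha z+\beta\le nB_n^2+B_n\le H_n.$$
So $z'$ is $H_n$-linked to $t-1$, which is active at level $n$. By Lemma \ref{apart}, $z'$ is not active at any level $\ge n$ either.

Now let $m<n$. As $\PP_m\subset\PP_{m+1}$, only the level $m$ has to be considered. Since $z\equiv z'\pmod{q_m}$, we may assume that both $z$ and $z'$ are in $V_m$. In particular $z>H_m$. For integers $1\le a,b\le H_m$ and $0<|e|\le H_m$ put
$$s=\frac{bz+e}a,\qquad s'=\frac{bz'+e}a=s+\frac{b\beta}{a\alpha}\,t.$$
The numbers which are $H_m$-linked to $z$ are the integers among these $s$, and the numbers which are $H_m$-linked to $z'$ are the integers among these $s'$. We have
$$0<s\le2H_mz\le nB_{m+1},\qquad a\alpha\le B_{m+1},\qquad b\beta\le B_{m+1}.$$
Hence $s$ is an integer if and only if $s'$ is, and in that case $(s,s')\in\PP_{m+1}$. By the induction hypothesis, $s$ is active at a level greater than $m$ if and only if $s'$ is. By \eqref{rule}, $z$ is active at level $m$ if and only if $z'$ is.
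\end{proof}

For $1\le j\le n$ we have $(j,j+t)\in\PP_1$, so the claim gives \eqref{copy} for these $j$. Since $t-1\notin A$, Lemma \ref{apart} gives $t\in A$, which is \eqref{copy} for $j=0$.

Thus for each even $n$ there is a syndetic set of $t$ such that $S^ty\in W_n$ and $\sigma^tx$ agrees with $x$ on $\{0,\ldots,n\}$. This proves (1).

\medskip

It remains to prove (4). First, $A_{n-1}$ is periodic with period $Q_n$ for each $n\ge2$. To see this, repeat the proof of the claim in the $(n-1)$-th truncation, with $t=Q_n$ and with no upper bound on $z$ in the definition of $\PP_m$. The case $m=n$ is now trivial, since nothing is active at the levels $\ge n$. The inductive step is unchanged.

Let $B=B_{n+1}$. By Lemma \ref{trunc}, the proportion of $A\triangle A_n$ in any interval of length $2nB$ is at most $2/n$. Let $w$ be a word of length $l$. It has a uniform frequency in the periodic sequence $(1_{A_n}(t))_{t\in\N}$. So the upper and lower limits of its frequency in $x$, over intervals whose length tends to infinity, differ by at most $4l/n$. As $n$ is arbitrary, every word has a uniform frequency in $x$. This is equivalent to unique ergodicity.

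Since $x$ is minimal, each word of $x$ occurs at a positive position. By Lemma \ref{trunc} again, for each $j\in\N$ the number of words of length $2nBj$ in $x$ is at most $Q_{n+1}(2nB\cdot2^{2B+1})^j$. So the entropy is at most
$$\frac{\log(2nB)+(2B+1)\log2}{2nB},$$
which tends to $0$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Theorem \ref{main} to a one-point system $Y$. Let $X$ be the orbit closure of $x$, let $T=\sigma|_X$ and let $U=[1]\cap X$. Then $x\in U$ and $N_T(x,U)=A$. The last statement follows from Lemma \ref{density}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $(Y,S)$ be minimal, let $y\in Y$ and let $V\subset Y$ be nonempty and open. The set $N_S(y,V)$ is infinite, so we can take $\ell$ to be the distance between two of its elements. Let $A$ and $x$ be given by Theorem \ref{main}. By (3), one of these two elements is in $A$. So the set
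$$A\cap N_S(y,V)=N_{\sigma\times S}\big((x,y),[1]\times V\big)$$
is nonempty. It is dynamically syndetic by (1) and geometrically null by (2). If $y\in V$, then $(x,y)\in[1]\times V$, and the set is dynamically central syndetic.
\end{proof}

\section{Applications}

\subsection{Partitions of strongly central sets}\
\medskip

For a general set $C$ the orbit closure of $1_C$ may have uncountably many minimal subsets, with no common bound on their gaps. So we cannot choose the even levels as in Theorem \ref{main}. Instead we choose them by the pigeonhole principle.

\begin{thm}\label{split}
For every $C\subset\N$ there is a geometrically null set $A$ with the following property. If $C$ is central along a minimal left ideal $L$, then both $C\cap A$ and $C\setminus A$ are central along $L$.
\end{thm}

\begin{proof}
We build a scheme whose odd levels are geometric, each ratio being used infinitely often. Its set $A$ is then geometrically null by Proposition \ref{null}. Together with the scheme we define a point $\xi=(\xi_m)_{m\ge0}$ of the product system $\Sigma^{\Z_+}$ by
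$$\xi_0=1_C,\qquad \xi_m=1_{A_m\cup\{0\}}\quad(m\ge1).$$
For $\eta\in\Sigma^{\Z_+}$ and $t\in\Z_+$, the {\em $n$-pattern of $\eta$ at $t$} is the array
$$\big(\eta_m(t+j)\big)_{0\le m<n,\ 0\le j\le n}.$$
There are $2^{n(n+1)}$ possible $n$-patterns. Those of $\xi$ depend only on $C$ and on the levels below $n$.

Let $n$ be even, and put
$$H=2H_n,\quad h=H+n+1,\quad J=2(n+1)2^{n(n+1)},\quad D=H(Jh+2),\quad q_n=HD.$$
For each $i\in\Z_+$ consider the $J$ numbers $iq_n+D+lh$, $0\le l<J$. At some $2(n+1)$ of them the $n$-patterns of $\xi$ coincide. Name these numbers $t_{i,j}$ and $t'_{i,j}$, $0\le j\le n$, and let
$$V_n=\{t_{i,j}+j,\ t'_{i,j}+j:\ i\in\Z_+,\ 0\le j\le n\}.$$
We check (S2). Each element of $V_n$ has the form $iq_n+D+f$ with $0\le f<Jh$, so it is greater than $H_n$. Any two of the listed elements differ by more than $H$. Suppose that $as=bs'+e$ with $s,s'\in V_n$, $1\le a,b\le H$ and $0<|e|\le H$. If $a=b$, then $0<|s-s'|\le H$, which is impossible. If $a\ne b$, then $q_n$ divides a number
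$$w=(a-b)D+(af-bf'-e),\qquad 0\le f,f'<Jh.$$
Here $|af-bf'-e|\le HJh+H<D$. So $0<|w|<HD=q_n$, which is impossible too.

Finally choose $H_{n+1}\ge H_n^2(q_n+2)$ satisfying (S1). This defines the scheme.

\medskip

Let $x=1_{A\cup\{0\}}$, and let $Z$ be the orbit closure of $(\xi,x)$ in $\Sigma^{\Z_+}\times\Sigma$. Every point $(\eta,\omega)\in Z$ has the following properties.
\begin{enumerate}
\item[(a)] The word $00$ does not occur in $\omega$.
\item[(b)] For each $n$ and each interval of length $2nB_{n+1}$, the positions in this interval where $\omega$ and $\eta_n$ differ lie in an interval of length $2B_{n+1}+1$.
\item[(c)] For each even $n$, each interval of length $2q_n$ contains numbers $t_0,\ldots,t_n$ at which $\eta$ has the same $n$-pattern, and such that $\omega(t_j+j)=0$ for $0\le j\le n$.
\end{enumerate}
Indeed, these conditions are closed and shift invariant, so it is enough to check them for $(\xi,x)$. Then (a) follows from Lemma \ref{apart} and (b) from Lemma \ref{trunc}. For (c), note that an interval of length $2q_n$ contains some block $[iq_n,(i+1)q_n)$. By Lemma \ref{two}(1), for each $j$ at least one of $t_{i,j}+j$ and $t'_{i,j}+j$ is active at level $n$.

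By (b), if $(\eta,\omega)$ and $(\eta,\omega')$ are in $Z$, then for each $n\ge3$ the sequences $\omega$ and $\omega'$ agree on an interval of length at least $(2nB_{n+1}-4B_{n+1}-2)/3$. Hence
\begin{equation}\label{prox}
\text{two points of $Z$ with the same first coordinate are proximal.}
\end{equation}

Now let $L$ be a minimal left ideal, and let $u\in L$ be an idempotent with $C\in u$. Put $(\eta,\omega)=u(\xi,x)$. By (E1) this point belongs to the minimal set $M=L(\xi,x)\subset Z$.

\medskip
\noindent{\em Claim:} For each $\epsilon\in\{0,1\}$ there is a point $(\eta,\omega_\epsilon)\in M$ with $\omega_\epsilon(0)=\epsilon$.

\begin{proof}[Proof of Claim]
Fix $l\in\N$. Let $F$ be the set of $t\in\Z_+$ at which $\eta$ has the same $l$-pattern as at $0$. Since $\eta$ is a minimal point, $F$ meets all intervals of some length $g$. Choose an even $n\ge g+l$, and take $t_0,\ldots,t_n$ as in (c).

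There is $1\le j\le g$ with $t_0+j\in F$. Since $j+l\le n$, the $l$-pattern at $t+j$ is determined by the $n$-pattern at $t$. So $t_j+j$ and $t_{j-1}+j$ are also in $F$. By (c) we have $\omega(t_j+j)=0$ and $\omega(t_{j-1}+j-1)=0$, and then (a) gives $\omega(t_{j-1}+j)=1$.

Thus $\omega$ takes both values on $F$. Shifting $(\eta,\omega)$, we obtain for each $\epsilon$ a point $(\eta',\omega')\in M$ such that $\omega'(0)=\epsilon$ and $\eta'$ has the same $l$-pattern at $0$ as $\eta$. Let $l\to\infty$ and use the compactness of $M$.
\end{proof}

By (E2) there is an idempotent $v_\epsilon\in L$ which fixes $(\eta,\omega_\epsilon)$. The points $v_\epsilon(\eta,\omega)$ and $v_\epsilon(\eta,\omega_\epsilon)$ lie in $Z$, and both have first coordinate $\eta$. They form a proximal pair by \eqref{prox}, and a minimal pair by (E1) applied to $Z\times Z$. So they are equal. Using (E3) we get
$$v_\epsilon(\xi,x)=(v_\epsilon+u)(\xi,x)=v_\epsilon(\eta,\omega)=(\eta,\omega_\epsilon).$$
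It follows that $v_\epsilon1_C=\eta_0=u1_C$, and so $C\in v_0$ and $C\in v_1$. It also follows that $(v_\epsilon x)(0)=\epsilon$, and so $A\in v_1$ and $A\notin v_0$. Hence $C\cap A\in v_1$ and $C\setminus A\in v_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $C$ be strongly central. By Theorem \ref{split} there is a geometrically null, strongly central set $C_1\subset C$ such that $C\setminus C_1$ is strongly central. Apply the same theorem to $C\setminus C_1$, and continue. We obtain pairwise disjoint subsets $C_1,C_2,\ldots$ of $C$, all geometrically null and strongly central. If $C\setminus\bigcup_iC_i$ has an $i$-th element, add it to $C_i$. This keeps both properties and gives a partition of $C$.
\end{proof}

\subsection{Sets of pointwise recurrence}\
\medskip

A set $E\subset\N$ is a {\em set of pointwise recurrence} \cite{HKM} if it meets $N_T(x,U)$ for every minimal system $(X,T)$, every $x\in X$ and every neighbourhood $U$ of $x$. No condition on multiplicative density can guarantee this property.

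\begin{cor}
There is a set $E\subset\N$ which is not a set of pointwise recurrence, although $d^*_{aG}(\N\setminus E)=0$ for every nontrivial subsemigroup $G$ of $(\N,\cdot)$ and every $a\in\N$. Moreover, every set which is not a set of pointwise recurrence is contained in such a set $E$.
\end{cor}

\begin{proof}
A set fails to be a set of pointwise recurrence exactly when its complement is dynamically central syndetic. Apply Theorem \ref{thmB} to this complement, and use Lemma \ref{density}.
\end{proof}

The set in Theorem \ref{thmA} is approximated by the periodic sets $A_n$, and periodicity is used in an essential way in the proof of minimality. We end with a question which our method does not answer.

\begin{ques}
Are there a totally minimal system $(X,T)$, a point $x\in X$ and a nonempty open set $U\subset X$ such that $N_T(x,U)$ is geometrically null?
\end{ques}

\end{document}
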